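\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exl}[thm]{Example}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\H{{\mathbb H}}
\def\oM{\overline{M}}
\def\tT{\widetilde{T}}
\def\tS{\widetilde{\Sigma}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\title{Dehn filling of cusps with convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Fillastre, Izmestiev and Veronelli, every Alexandrov metric of curvature at least $-1$ on the torus is induced on the convex boundary of a hyperbolic cusp. We show that this cusp is one member of a two-parameter family. For every generalized Dehn filling coefficient there is a convex hyperbolic tube with the given boundary metric, and it is unique. No regularity is assumed.

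The cusp and the tubes whose boundary avoids the core are parametrized by the open unit ball of the dual stable norm of the metric. Every equivariant locally convex isometric immersion of the torus in hyperbolic space comes from the cusp or from a tube.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the results}

Fix an oriented $2$-torus $T$, with universal cover $\tT$. An intrinsic metric on $T$ is called CBB($k$) if its curvature is at least $k$ in Alexandrov's sense. Fillastre, Izmestiev and Veronelli \cite{FIV} proved that every CBB($-1$) metric on $T$ is induced on the convex boundary of a hyperbolic cusp. In Thurston's theory of Dehn filling \cite[Chapter~4]{Th}, a cusp is the point at infinity of a plane of structures, which also contains the solid tori of all slopes and all cone angles. We prove the theorem of \cite{FIV}, with uniqueness, for each of these structures.

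Let $M$ be the universal cover of the complement of a geodesic in $\H^3$:
$$M=\{(x,y,r)\in\R^3: r>0\},\qquad g=dr^2+\sinh^2r\,dx^2+\cosh^2r\,dy^2 .$$
Its completion $\oM$ is obtained by adding a line $\{r=0\}$, the \emph{axis}. Translations of $(x,y)$ are isometries. A \emph{tube} is a closed convex set $K\subset\oM$, invariant under a given lattice $\Lambda$ of translations, which strictly contains the axis and on which $r$ is bounded. It is \emph{regular} if it contains $\{r\le a\}$ for some $a>0$, and \emph{degenerate} otherwise. Likewise, writing the metric of $\H^3$ as $dr^2+e^{2r}(dx^2+dy^2)$, a \emph{cusp} is a convex set $\{r\le u(x,y)\}$ with $u$ continuous and $\Lambda$-periodic.

The boundary of a cusp or of a regular tube carries the induced intrinsic metric. For a degenerate tube we take the limit of the metrics of the outer parallel surfaces, so that, as usual, two-dimensional parts of $K$ count twice (Section~\ref{sec:metric}). A \emph{realization} of a metric $m$ on $T$ is a tube or a cusp together with an isometry from $(\tT,m)$ onto its boundary, equivariant for an orientation preserving isomorphism $H\colon H_1(T,\Z)\to\Lambda$. For a tube we write
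$$H=(\theta,\tau),\qquad \theta,\tau\in H^1(T,\R),$$
for the rotation part and the translation part of the holonomy. The covolume of $\Lambda$ is $\det H=\theta\wedge\tau$. The \emph{Dehn filling coefficient} is the class $c\in H_1(T,\R)$ with $H(c)=(2\pi,0)$. For a cusp we put $\theta=\tau=0$ and $c=\infty$.

\begin{thm}\label{thm:main}
Let $m$ be a CBB($-1$) metric on $T$, and let $c$ be either a nonzero element of $H_1(T,\R)$ or $\infty$. Then $m$ has a realization with Dehn filling coefficient $c$. It is unique up to an equivariant isometry that respects the identification of the boundary with $\tT$.
\end{thm}

If $c=\frac{2\pi}{\beta}\mu$ with $\mu\in H_1(T,\Z)$ primitive and $\beta>0$, and if $K$ is regular, then $K/\Lambda$ is a hyperbolic solid torus with convex boundary, meridian $\mu$, and cone angle $\beta$ along its core.

The regular tubes are best described by their translation part. Let $\ell_m(\gamma)$ be the length of a shortest loop in the class $\gamma\in H_1(T,\Z)$, and let
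$$\|\tau\|_m=\sup_{\gamma\ne0}\frac{|\tau(\gamma)|}{\ell_m(\gamma)}$$
be the dual of the stable norm.

\begin{thm}\label{thm:ball}
Let $m$ be a CBB($-1$) metric on $T$ and let $\tau\in H^1(T,\R)$. Then $m$ is realized by a cusp or a regular tube with translation part $\tau$ if and only if $\|\tau\|_m<1$. This realization is unique up to an isometry of the ambient space. Its rotation part $\theta$ depends continuously on $(m,\tau)$, and for fixed $m$
$$(\theta-\theta')\wedge(\tau-\tau')>0\qquad\text{whenever }\tau\ne\tau'.$$
Moreover, for $\tau\neq0$,
\begin{itemize}
\item the boundary is polyhedral if $m$ is a hyperbolic cone metric,
\item the boundary is smooth and strictly convex if $m$ is smooth with curvature $>-1$.
\end{itemize}
\end{thm}

Degenerate tubes cannot be left out of Theorem~\ref{thm:main}, but they are exceptional.

\begin{thm}\label{thm:regular}
The tube given by Theorem~\ref{thm:main} is regular in each of the following cases:
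\begin{enumerate}
\item $m$ is CBB($k$) for some $k>-1$;
\item $c=\frac{2\pi}{\beta}\mu$ with $\mu$ primitive and $0<\beta<\pi$;
\item $c$ lies outside a certain bounded set, which depends on $m$ and is contained in countably many lines through the origin.
\end{enumerate}
The bound $\pi$ in (2) is optimal.
\end{thm}

There are no further convex realizations. Call a map $(\tT,m)\to\H^3$ a \emph{locally convex isometric immersion} if it is locally an isometry onto an open part of the boundary of a convex body, the outer side being the one given by the orientation.

\begin{thm}\label{thm:all}
Every locally convex isometric immersion of $(\tT,m)$ in $\H^3$ which is equivariant for a representation of $\pi_1(T)$ is the developed boundary of a cusp or of a tube.
\end{thm}

Section~\ref{sec:back} describes the geometry of tubes. Theorem~\ref{thm:ball} is proved in Section~\ref{sec:ball}, and Theorems~\ref{thm:main} and~\ref{thm:regular} are deduced in Section~\ref{sec:main}. Theorem~\ref{thm:all} is proved in Section~\ref{sec:all}. The key step is the inequality $\det(H-H')\ge0$ for two regular realizations of one metric (Proposition~\ref{prp:comp}).

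\subsection{Convex realizations of the torus}

The case $c=\infty$ of Theorem~\ref{thm:main} is known. For cone metrics, existence and uniqueness are due to Fillastre and Izmestiev \cite{FI}. Existence in general is the following result.

\begin{thm}[{\cite{FIV}}]\label{thm:FIV}
Every CBB($-1$) metric on $T$ is realized by a cusp.
\end{thm}

Uniqueness of the cusp was left open in \cite{FIV}. It now follows from a theorem of Luo, Luo and Rao, which is deduced from Pogorelov's rigidity theorem for convex bodies in $\R^3$.

\begin{thm}[{\cite{LLR}}]\label{thm:LLR}
If the ideal boundaries of two closed noncompact convex sets of dimension at least two in $\H^3$ have zero length, then every intrinsic isometry between their boundaries extends to $\H^3$.
\end{thm}

The problem for solid tori is also raised in \cite{FIV}. Smooth metrics had been treated by Schlenker \cite{S1}. For general metrics and $c\in H_1(T,\Z)$ one can pass to a cylinder covering $T$ and apply Theorem~\ref{thm:LLR} together with Zhao's theorem on planar CBB($-1$) surfaces with countably many ends \cite{Zh}. For the other coefficients the developed surface does not in general bound a convex subset of $\H^3$, and these results do not apply. Flat metrics give the round tubes used by Hodgson and Kerckhoff \cite{HK}. Beyond that case, as far as we know, Theorem~\ref{thm:main} for nonintegral $c$ and Theorem~\ref{thm:ball} are new even for smooth or polyhedral metrics.

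Similar families occur in neighbouring problems. Lam \cite{Lam} parametrizes the circle patterns with given angles on affine tori by the scaling part of the holonomy, which corresponds to our $\tau$. Lam and Lutz \cite{LL} study the locally convex ideal polyhedral surfaces with a given cusped metric. In genus at least two, Schlenker \cite{S2} parametrizes equivariant immersions of a smooth metric with curvature in $(-1,0]$ by the conformal structure at infinity, and Prosanov \cite{Pr} proves rigidity of Fuchsian manifolds with arbitrary convex boundary.

For existence we use Alexandrov's method of invariance of domain \cite{Al}, applied to equivariant polyhedra as in \cite{Fi}, and then approximation as in \cite{FIV}. The uniqueness proof is in the spirit of Herglotz's integral formula \cite{He} and of the topological rigidity arguments for circle packings \cite{Schr}. It uses only Lipschitz maps and does not rely on Pogorelov's rigidity theorem.

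\section{Background}\label{sec:back}

\subsection{CBB metrics on the torus}

We write $m_j\to m$ if there are continuous maps $(T,m_j)\to(T,m)$, homotopic to the identity, which change distances by at most $\varepsilon_j\to0$. For CBB($-1$) metrics this implies that $\ell_{m_j}(\gamma)/\ell_m(\gamma)\to1$ uniformly in $\gamma$. Indeed, cut a loop into arcs of a small fixed length, carry the division points to the other torus, and join them by shortest paths. Hence $\|\tau\|_m$ is continuous in $(m,\tau)$.

We use the following results.
\begin{itemize}
\item[(F1)] Convex surfaces in $\H^3$ are locally CBB($-1$) \cite{Al}. If the induced metric is smooth with curvature $>-1$, the surface is smooth \cite[Chapter V, \S8]{Po}.
\item[(F2)] Every CBB($-1$) metric on $T$ is a limit of hyperbolic cone metrics with angles $<2\pi$ \cite[Section~2.1]{FIV}. For $k<0$, every CBB($k$) metric is a limit of smooth metrics of curvature $\ge k$ \cite{Ri}.
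\item[(F3)] If CBB($-1$) tori converge in the Gromov--Hausdorff sense to a compact space of dimension two, then the limit is a CBB($-1$) torus and the areas converge \cite{BGP,Ka}. By the Bishop--Gromov inequality, small balls of radius $t$ in these tori have area at least a fixed multiple of $t^2$.
\item[(F4)] A surjective $1$-Lipschitz map between closed CBB($-1$) surfaces of the same area is an isometry \cite{Li}.
\end{itemize}

\subsection{Convex tubes}

The space $\oM$ is a chain of dihedral wedges of $\H^3$ glued along half-planes, so it is CAT($-1$). Therefore closed connected locally convex subsets are convex, the distance to a closed convex set is a convex function, and the nearest point projection onto such a set is $1$-Lipschitz \cite{BH}. Two points with $|x-x'|\ge\pi$ are joined by a geodesic through the axis, whose length does not depend on $x$ and $x'$.

Let $K$ be a tube or a cusp, let $K_\lambda$ be its closed $\lambda$-neighbourhood, and put $\tS=\partial K_1$ and $\Sigma=\tS/\Lambda$. For $\sigma\in\tS$, let $X(\sigma)$ be the nearest point of $K$, and let $X_\lambda(\sigma)$ be the point at distance $\lambda$ on the ray from $X(\sigma)$ through $\sigma$. By convexity of $\dist(\cdot,K)$, a geodesic which leaves $X_\lambda(\sigma)$, $\lambda>0$, at an angle $\le\pi/2$ with the ray stays at distance $\ge\lambda$ from $K$. So the rays extend indefinitely, and each point outside $K$ lies on exactly one of them. Moreover, the open half-space of $\H^3$ orthogonal to the ray at $X(\sigma)$ lifts to the complement of $K$. We call it a \emph{supporting half-space}.

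The lifts to $M$ of the open half-spaces at distance $s>0$ from the axis are the sets
$$\{\,|x-x_0|<\pi/2,\quad \tanh r\,\cos(x-x_0)>\tanh s\,\cosh(y-y_0)\,\}.$$
We call this set the \emph{cap} with centre $(x_0,y_0)$ and height $s$. Its complement is convex, and its intersection with $\{r\le b\}$ is relatively compact in $M$.

\begin{lem}\label{lem:regular}
A regular tube has the form $\{r\le u(x,y)\}$ with $u$ Lipschitz. Let $a=\min u$ and $b=\max u$.
\begin{enumerate}
\item The supporting half-spaces are caps of height $\ge a$, and the outer unit normals satisfy $dr(N)\ge\sinh a/\sinh b$.
\item If $u(0,0)=a$, then $\tanh u(x,y)\cos x\le\tanh a\cosh y$ for $|x|<\pi/2$.
\item $\area(\partial K/\Lambda)\le\sinh b\cosh b\cdot\area(\R^2/\Lambda)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $a,b$ be the extreme values of $r$ on $\partial K$. A supporting half-space misses $\{r\le a\}$, so it is a cap of height $\ge a$. The foot of $X(\sigma)$ on the axis is at a distance $d\ge a$ from this cap, and $\sinh d=\sinh r\cdot dr(N)$. This gives (1), which shows that $\partial K$ is a Lipschitz graph. Item (2) says that $K$ misses the supporting cap at $(0,0,a)$. For (3), project $\{r=b\}$ onto $\partial K$.
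\end{proof}

For a cusp, the bound in (1) becomes $dr(N)\ge e^{a-b}$. If $K$ is any tube and $\lambda>0$, then $K_\lambda$ is regular. So $\Sigma$ is always a torus, with coordinates $(x,y)$, and $r$ has positive derivative along the rays for $\lambda>0$.

\begin{lem}\label{lem:degenerate}
Let $K$ be a degenerate tube, and let $I$ be the set of $x_0\in\R$ such that $K$ misses $\{|x-x_0|<\pi/2,\ r>0\}$. Then $I$ is closed and nonempty, and the components of $\R\setminus I$ have length $\ge\pi$. The projection of $\Lambda$ to the $x$-axis is $\alpha\Z$ for some $\alpha\ge\pi$.
\end{lem}
\begin{proof}
As $\lambda\to0$, the minimum of $r$ on $\partial K_\lambda$ tends to $0$. So $K$ misses caps of arbitrarily small height. Modulo $\Lambda$ their centres accumulate at a point $(x_0,y_0)$, and then $x_0\in I$. The set $\R\setminus I$ is a nonempty union of open intervals of length $\pi$, and it is invariant under the projection of $\Lambda$. The assertions follow.
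\end{proof}

Thus a degenerate tube is a union of \emph{wedges} $K\cap\{x\in J\}$, one for each component $J$ of $\R\setminus I$. They are separated by angles $\ge\pi$, and the metric space $K$ does not depend on the sizes of these angles. The point $X(\sigma)$ is on the axis exactly when $\sigma\in I\times\R$.

\subsection{Induced metric}\label{sec:metric}

Develop $\oM$ into the hyperboloid model of $\H^3$. Then $X_\lambda=\cosh\lambda\,X+\sinh\lambda\,N$, where $X$ and $N$ are locally Lipschitz maps from $\tS$ to $\R^{3,1}$. The convexity of $K_\lambda$ gives, on letting $\lambda\to0$, that $\langle dX,N\rangle=0$ and $\langle dX,dN\rangle\ge0$ almost everywhere. So $dX$ and $dN$ take values in the spacelike plane orthogonal to $X$ and $N$, and the metric induced by $X_\lambda$ is
\begin{equation}\label{eq:parallel}
g_\lambda=\cosh^2\lambda\,|dX|^2+2\cosh\lambda\sinh\lambda\,\langle dX,dN\rangle+\sinh^2\lambda\,|dN|^2 .
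\end{equation}
Since $g_1$ is positive definite, $dX$ and $dN$ have no common kernel. Hence
\begin{equation}\label{eq:expand}
g_\lambda-g_0\ \text{ is positive definite for }\lambda>0 .
\end{equation}
Let $d_\lambda$ be the intrinsic distance of $\partial K_\lambda$, pulled back to $\tS$. As $\lambda\downarrow0$ it decreases, locally uniformly, to a pseudo-distance $d_0$. By definition, the boundary of $K$ is the metric quotient of $(\tS,d_0)$. Lemma~\ref{lem:conv} below shows that for cusps and regular tubes this is $\partial K$ with its induced metric.

A realization of $m$ gives an equivariant map $\Pi\colon\tS\to\tT$ of degree one, which is $1$-Lipschitz for every $d_\lambda$. The map $X$ factors through a $1$-Lipschitz map on $\tT$, again denoted by $X$. We regard its coordinates $r$ and $z=(x,y)$ as functions on $\tT$. For tubes, $x$ is defined only where $r>0$.

Suppose that $K$ is degenerate. By Lemma~\ref{lem:degenerate} there is a unique primitive class $\gamma$ with $\theta(\gamma)=0$ and $\tau(\gamma)>0$, which we call the \emph{core class}. On $I\times\R$ we have $g_\lambda=\sinh^2\lambda\,dx^2+\cosh^2\lambda\,dy^2$. So each component of $I\times\R$ is mapped by $\Pi$ onto a $\gamma$-invariant curve along which $y$ is an arclength parameter. We call these curves the \emph{lines} of $K$. They form a locally finite family with union $\{r=0\}$. The components of $\{r>0\}$ are the sets $\Pi(J\times\R)$, one for each wedge.

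\begin{lem}\label{lem:norm}
Let a tube $K$ realize a metric $m$ of diameter $\le D$. If $K$ is degenerate with core class $\gamma$, then $\tau(\gamma)=\ell_m(\gamma)$ and $\|\tau\|_m=1$. If $K$ is regular and $a=\min u$, then $\|\tau\|_m\le1/\cosh a$; conversely, $\|\tau\|_m\le1-\delta$ implies $a\ge a_0(\delta,D)>0$.
\end{lem}
\begin{proof}
Along every curve of unit speed, $|\dot y|\le1/\cosh r$. Together with the description of the lines, this gives all but the last assertion.

Assume $u(0,0)=a$, and fix $L,\eta>0$. If $a$ is small enough, Lemma~\ref{lem:regular}(2) gives $u(0,y)\le\eta$ for $0\le y\le L$. Join the boundary points over $(0,0)$ and $(0,L)$ by going out to $r=\eta$, along this level, and back. Projecting onto $K$ shows that their intrinsic distance is at most $L\cosh\eta+2\eta$. Closing up in $T$ by a path of length $\le D$, we find $\gamma$ with
$$\tau(\gamma)\ge L-D,\qquad \ell_m(\gamma)\le L\cosh\eta+2\eta+D .$$
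For large $L$ and small $\eta$ this gives $\|\tau\|_m>1-\delta$.
\end{proof}

To treat tubes and cusps together, let $\kappa=e^{-a}$ for some $a>0$, replace $r$ by $r+a$, and replace $(x,y)$ by $2\kappa(x,y)$. The metric of $M$ becomes
$$dr^2+(e^r-\kappa^2e^{-r})^2dx^2+(e^r+\kappa^2e^{-r})^2dy^2 .$$
Denote this model by $M_\kappa$. For $\kappa=0$ it is the model of $\H^3$ used for cusps.

\begin{lem}\label{lem:conv}
Let $K_j=\{r\le u_j\}\subset M_{\kappa_j}$ be regular tubes or cusps, with $0\le u_j\le D$, $\kappa_j\to\kappa<1$, and lattices converging to a lattice. Then a subsequence of the $u_j$ converges locally uniformly, and the limit defines a regular tube or a cusp $K\subset M_\kappa$. The induced distances, as functions on $\R^2\times\R^2$, converge locally uniformly.
\end{lem}
\begin{proof}
The $u_j$ are uniformly Lipschitz by Lemma~\ref{lem:regular}, and local convexity passes to the limit. For the distances we argue as in \cite{FIV}. Increase $r$ by $\eta$ along a shortest path of $\partial K$. For large $j$ the new path lies outside $K_j$, and its length in $M_{\kappa_j}$ is at most $1+O(\eta)$ times the original one. Join its ends radially to $\partial K_j$ and project onto $K_j$. This gives one inequality. Exchanging $K$ and $K_j$ gives the other.
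\end{proof}

\begin{prp}\label{prp:compact}
Let regular tubes or cusps $K_j$ realize metrics $m_j$ converging to a CBB($-1$) metric $m$. Suppose that $\tau_j\to\tau$ and $\|\tau\|_m<1$. Then a subsequence converges, as in Lemma~\ref{lem:conv}, to a regular tube or a cusp which realizes $m$ with translation part $\tau$. The rotation parts converge too.
\end{prp}
\begin{proof}
Choose the models $M_{\kappa_j}$ so that $\min u_j=0$. By Lemma~\ref{lem:norm} we may assume $\kappa_j\to\kappa<1$. The $u_j$ are bounded by the diameters, so the induced metrics are uniformly bi-Lipschitz to the Euclidean metric of $\R^2$. In these coordinates the translation associated with $\gamma$ therefore has length comparable to $\ell_m(\gamma)$. So a subsequence of the marked lattices converges, and Lemma~\ref{lem:conv} applies. By the Arzel\`a--Ascoli argument, the boundary identifications subconverge to an isometry from $(T,m)$ in the right homotopy class. Finally, $(\theta_j,\tau_j)$ is $2\kappa_j$ times the holonomy in $M_{\kappa_j}$, so it converges to the pair $(\theta,\tau)$ of the limit.
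\end{proof}

\section{Proof of Theorem~\ref{thm:ball}}\label{sec:ball}

\subsection{Comparison of two realizations}

Let $K$ and $K'$ be two tubes, or two cusps, realizing the same metric $m$. Primes refer to $K'$. Write the ambient metric as $g=dr^2+|dz|_r^2$. The torus $(T,m)$ is bi-Lipschitz to a flat one as soon as it bounds a regular tube or a cusp, hence always by Theorem~\ref{thm:FIV}. So Lipschitz functions on it can be differentiated almost everywhere.

\begin{lem}\label{lem:ae}
Wherever the coordinates are defined, the following hold.
\begin{enumerate}
\item $(X'\circ\Pi)^*g\le g_0$ almost everywhere on $\tS$.
\item $X^*g=X'^*g$ and $\det dz\ge0$ almost everywhere on $\tT$.
\item If $K$ is a cusp or a regular tube, then $\det dz>0$ almost everywhere. If $K$ is degenerate, then at almost every point $p$ with $\det dz=0$ we have $dx=0$, and $p$ is joined to $\{r=0\}$ by a path of length $r(p)$.
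\end{enumerate}
\end{lem}
\begin{proof}
The map $X'\circ\Pi$ is $1$-Lipschitz for each $d_\lambda$, which gives (1). Since $\Pi$ is Lipschitz of degree one, almost every $p\in\tT$ has a preimage $\sigma$ at which all our maps are differentiable, (1) holds, and $\det d\Pi>0$. Hence $X'^*g\le X^*g$ at $p$, and equality follows by symmetry. Each $z\circ X_\lambda$ with $\lambda>0$ preserves orientation, so $\det dz\ge0$ at $p$.

The form $g_0$ is nondegenerate at $\sigma$, because $d\Pi$ is invertible and $\Pi$ is $1$-Lipschitz for each $d_\lambda$. So $\det dz=0$ at $p$ means that the supporting plane at $\sigma$ contains the radial direction. By Lemma~\ref{lem:regular}, $K$ is then degenerate. The plane meets the axis, which misses the supporting half-space, so the plane contains the axis. This gives $dx=0$. The radial segment from $X(p)$ to the axis lies in $K$ and in this plane. The normals along it form a path in $\tS$ of $d_\lambda$-length $r(p)\cosh\lambda$, whose image in $\tT$ is the required path.
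\end{proof}

Part (b) of the next statement will be used in Section~\ref{sec:main}.

\begin{prp}\label{prp:comp}
(a) If $K$ and $K'$ are two regular tubes or two cusps, then $\det(H-H')\ge0$. Equality implies that $r=r'$ and that $z-z'$ is constant.

(b) If $K$ is degenerate with core class $\gamma$ and $\tau'(\gamma)=\tau(\gamma)$, then $r=r'$, the function $y-y'$ is constant, and $x-x'$ is constant on each component of $\{r>0\}$.
\end{prp}
\begin{proof}
Put $w=(w_1,w_2)=z-z'$.

\emph{Step 1: a domain $U$ and a closed form $\omega$ on $\R^2$.}
In case (a), take $U=T$ and $\omega=dw_1\wedge dw_2$. Then
$$\int_Uw^*\omega=\det(H-H').$$

In case (b), parametrize a line of $K$ by $y$. Along it $|\dot y'|\le1/\cosh r'$, and $y'$ has the same period as $y$. Hence $r'=0$ and $y-y'$ is constant on the line. In particular $K'$ is degenerate. In $T$, the set $\{r'>0\}$ contains a loop in the core class of $K'$ and is disjoint from a loop in the class $\gamma$. So the core classes agree, and $H(\gamma)=H'(\gamma)$. By symmetry $\{r=0\}=\{r'=0\}$.

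Let $U$ be a component of $\{r>0\}$ in the cylinder $\tT/\gamma$. It is relatively compact, $w$ is single valued on it, and $w_2$ takes a finite set $F$ of values on $\partial U$. Take $\omega=\psi(w_2)\,dw_1\wedge dw_2$, where $\psi\ge0$ is any smooth function vanishing near $F$. The form $w_1\psi(w_2)\,dw_2$ has compact support in $U$, so
$$\int_Uw^*\omega=0 .$$

\emph{Step 2: pushing out the inner surface.}
Let $\Omega=U\cap\{r<r'\}$. For $\sigma\in\Pi^{-1}(\Omega)$, let $\lambda(\sigma)>0$ be the time at which the ray of $\sigma$ reaches the level $r'(\Pi(\sigma))$. This function is locally Lipschitz, because $r$ has positive derivative along the rays. Put
$$Y(\sigma)=X_{\lambda(\sigma)}(\sigma),\qquad \hat w=z\circ Y-z'\circ\Pi .$$
We claim that
\begin{equation}\label{eq:positive}
\det d\hat w>0\quad\text{almost everywhere on }\Pi^{-1}(\Omega).
\end{equation}
Write $A=d(z\circ Y)$ and $B=d(z'\circ\Pi)$, and regard $r'$ as a function of $\sigma$. By \eqref{eq:expand} and Lemma~\ref{lem:ae}(1),
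$$dr'^2+|A|_{r'}^2=Y^*g=d\lambda^2+g_\lambda>g_0\ge dr'^2+|B|_{r'}^2 .$$
Thus $A-tB$ is invertible for $0\le t\le1$, and it suffices to show that $\det A>0$.

At $Y(\sigma)$ write $\nabla r=\cos\varphi\,n+\sin\varphi\,e$, where $n$ is the direction of the ray, $e$ is a unit vector orthogonal to $n$, and $0\le\varphi<\pi/2$. We have $dY=L+d\lambda\,n$, where $L$ is an orientation preserving isometry from $(T_\sigma\tS,g_\lambda)$ onto $n^\perp$. Let $v=L^{-1}e$. Then $dr'(v)=\cos\varphi\,d\lambda(v)+\sin\varphi$, and $|dr'(v)|\le1$ by the preceding inequality. The sign of $\det A$ is that of the volume spanned by $\nabla r$ and the image under $dY$ of a positive $g_\lambda$-orthonormal frame. This volume is
$$\cos\varphi-\sin\varphi\,d\lambda(v)=\frac{1-\sin\varphi\,dr'(v)}{\cos\varphi}>0 .$$
This proves \eqref{eq:positive}.

\emph{Step 3: the push does not change the integral.}
We claim that
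\begin{equation}\label{eq:stokes}
\int_\Omega w^*\omega=\int_{\Pi^{-1}(\Omega)}\hat w^*\omega .
\end{equation}
Extend $\lambda$ by $0$ to $\Pi^{-1}(U)$. For $\delta>0$ the function $\max(\lambda,\delta)$ is locally Lipschitz. Consider on $\Pi^{-1}(U)$ the maps
$$w_\delta=z\circ X_\delta-z'\circ\Pi,\qquad \hat w_\delta=z\circ X_{\max(\lambda,\delta)}-z'\circ\Pi .$$
Sliding along the rays is an equivariant locally Lipschitz homotopy between them. In case (b) we have $\lambda\le r'$, since $K$ contains the axis. So for small $\delta$ this homotopy avoids the support of $\omega$ outside a fixed compact subset of $\Pi^{-1}(U)$. In both cases Stokes' theorem gives $\int w_\delta^*\omega=\int\hat w_\delta^*\omega$. The two maps agree on $\{\lambda\le\delta\}$, hence
$$\int_{\{\lambda>\delta\}}w_\delta^*\omega=\int_{\{\lambda>\delta\}}\hat w^*\omega .$$
Let $\delta\to0$. On the right we use \eqref{eq:positive} and monotone convergence. On the left $dw_\delta$ converges boundedly to $d(w\circ\Pi)$. As $\Pi$ has degree one, the change of variables formula gives \eqref{eq:stokes}.

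\emph{Step 4: conclusion.}
By \eqref{eq:positive} and \eqref{eq:stokes}, $\int_\Omega w^*\omega\ge0$. The inequality is strict if $\Omega\ne\emptyset$. In case (b) this holds for a suitable $\psi$, because by \eqref{eq:positive} the set where $\hat w_2\in F$ is null. Exchanging $K$ and $K'$ replaces $w$ by $-w$ and does not change $\det dw$. So the same statements hold for $U\cap\{r>r'\}$.

Almost everywhere on $U\cap\{r=r'\}$ we have $dr=dr'$, hence $|dz|_r=|dz'|_r$. If $\det dz>0$, then by Lemma~\ref{lem:ae}(2) we have $dz'=R\,dz$ for a rotation $R$ of $(\R^2,|\cdot|_r)$. Then $\det dw\ge0$, with equality only if $dw=0$. If $\det dz=0$, then $dz$ and $dz'$ have the same kernel, and $\det dw=0$.

Adding the three contributions gives $\int_Uw^*\omega\ge0$ and proves (a). In case (b) the integral vanishes for every $U$ and $\psi$. Hence $r=r'$ and $\det dw=0$ almost everywhere, so that $dw=0$ almost everywhere on $\{\det dz>0\}$. At almost every other point $p\in U$, Lemma~\ref{lem:ae}(3) gives $dx=dx'=0$, and a path to $\partial U$ along which $r=r'$ decreases at unit speed. Both $y$ and $y'$ are constant along this path, so $w_2(p)\in F$. Since $dw_2=0$ almost everywhere on $w_2^{-1}(F)$, we get $dw=0$ almost everywhere on $U$. Thus $w$ is constant on each $U$. The function $w_2$ is continuous on $\tT$ and constant on each line, so it is constant.
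\end{proof}

Part (a) gives the uniqueness of regular tubes and the inequality in Theorem~\ref{thm:ball}. (If $\tau'=0$, that inequality is just $\det H>0$.) Given two cusps, apply to one of them an isometry of $\H^3$ acting on $(x,y)$ by a similarity, so that $H$ and $H'$ agree on some $\gamma\ne0$. Then $\det(H-H')=0$, and the cusps differ by a translation. The condition $\|\tau\|_m<1$ is necessary by Lemma~\ref{lem:norm}.

\subsection{Polyhedral tubes}

For $n\ge1$, let $\mathcal T_n$ be the space of hyperbolic metrics on $T$ with $n$ labelled cone points of angles $<2\pi$, modulo label preserving isometries homotopic to the identity. It is a manifold of dimension $3n$, with the edge lengths of geodesic triangulations as charts. It is connected, because such a metric is given by an arbitrary conformal structure with $n$ marked points and arbitrary angles in $(0,2\pi)$; see \cite{Tr,Fi}. Hence
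$$\mathcal M_n=\{(m,\tau):m\in\mathcal T_n,\ 0<\|\tau\|_m<1\}$$
is a connected manifold of dimension $3n+2$.

Consider the pairs $(H,V)$, where $H\colon H_1(T,\R)\to\R^2$ is an orientation preserving isomorphism and $V\subset M$ consists of $n$ distinct labelled orbits of $\Lambda=H(H_1(T,\Z))$. Modulo translations they form a manifold of dimension $4+3n-2=3n+2$. The \emph{hull} of $V$ is the complement of the union of the caps that miss $V$. If the heights of these caps are bounded away from $0$, the hull is a regular tube.

Such a tube is polyhedral. Indeed, a supporting plane $P$ contains finitely many points of $V$. A point of $P$ outside their convex hull can be cut off by slightly turning $P$ about a line. So the faces are polygons with vertices in $V$, and their diameters are bounded in terms of $\min u$ and $\max u$. The induced metric is a hyperbolic cone metric whose cone points are the vertices.

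Let $\mathcal P_n$ be the set of pairs for which the hull is a regular tube and all points of $V$ are vertices. It is not empty: take $V\subset\{r=1\}$ and $\Lambda$ so fine that every cap of height $1/2$ meets $V$. The induced metric and the translation part define a map $\Phi\colon\mathcal P_n\to\mathcal M_n$.

\begin{prp}\label{prp:poly}
The map $\Phi$ is a homeomorphism.
\end{prp}
\begin{proof}
\emph{The set $\mathcal P_n$ is open.} Let $(H_j,V_j)\to(H,V)\in\mathcal P_n$, and let $a=\min u$ for the hull of $V$. Suppose that, for infinitely many $j$, a cap of height $\le a/2$ misses $V_j$. Then so does the cap of height $a/2$ with the same centre. Translating by $\Lambda_j$ and passing to the limit, we find a cap of height $a/2$ that misses $V$, which is impossible. So the hulls of the $V_j$ are regular, with uniform bounds. Each point of $V$ lies in a cap whose closure contains no other point of $V$. This persists for $V_j$, so all points of $V_j$ are vertices.

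\emph{The map $\Phi$ is continuous.} Triangulate the faces of the hull of $V_j$ equivariantly. The edges have bounded length, so along a subsequence the triangulation joins the same labelled points. The limit triangles lie in supporting planes of the hull of $V$. They are nondegenerate, since three vertices are never collinear. So they triangulate its boundary, and the edge lengths converge.

\emph{The image of $\Phi$ is closed.} Let $\Phi(H_j,V_j)\to(m,\tau)\in\mathcal M_n$. By Proposition~\ref{prp:compact}, and since $\tau\ne0$, a subsequence of the hulls converges to a regular tube $K$ realizing $m$. The $V_j$ subconverge to a set $V\subset K$ of at most $n$ orbits. A cap whose closure misses $V$ misses $V_j$ for large $j$, so $K$ is the hull of $V$. As $m$ has $n$ cone points, $V$ consists of $n$ distinct orbits of vertices. So the limit belongs to $\mathcal P_n$, and its image is $(m,\tau)$.

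By Proposition~\ref{prp:comp}, $\Phi$ is injective. By invariance of domain it is open, and it is onto because $\mathcal M_n$ is connected.
\end{proof}

\subsection{General metrics}

Let $m$ be CBB($-1$) and $\|\tau\|_m<1$. By (F2), choose cone metrics $m_j\to m$, and choose nonzero classes $\tau_j\to\tau$. For large $j$, Proposition~\ref{prp:poly} realizes $(m_j,\tau_j)$. Proposition~\ref{prp:compact} then realizes $(m,\tau)$. The same proposition and uniqueness give the continuity of $\theta$. The assertion on smooth metrics follows from (F1) and the Gauss equation. Theorem~\ref{thm:ball} is proved.

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:regular}}\label{sec:main}

The case $c=\infty$ is contained in Theorem~\ref{thm:ball}, so let $c$ be finite. Define $\tau_c\in H^1(T,\R)$ by $\theta\wedge\tau_c=\theta(c)$ for all $\theta$. A tube with coefficient $c$ has $\tau=t\tau_c$ and $\det H=2\pi t$ for some $t>0$. Put $t_c=1/\|\tau_c\|_m$. For $0\le t<t_c$, let $\Theta_m(t)$ be the value of $\theta(c)$ for the realization of $m$ with translation part $t\tau_c$. By Theorem~\ref{thm:ball}, $\Theta_m(t)$ is continuous in $(m,t)$ and strictly increasing in $t$, and $\Theta_m(0)=0$.

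\subsection{Uniqueness}

Let $K$ and $K'$ realize $m$ with coefficient $c$. If both are regular, they differ by a translation, since $\Theta_m$ is injective.

If both are degenerate, then $\tau=\tau'=t_c\tau_c$ by Lemma~\ref{lem:norm}, and Proposition~\ref{prp:comp}(b) applies. A tube is the union of the radial segments from the axis to its boundary points. So, after a translation, $K'$ is obtained from $K$ by turning each wedge about the axis. This map is an equivariant isometry, because the wedges are separated by angles $\ge\pi$ in both tubes.

Finally, suppose that $K$ is regular and $K'$ is degenerate. Then $\Theta_m(t_1)>2\pi$ for some $t_1<t_c$. The regular tubes $K'_\lambda$ have the same holonomy as $K'$, and their boundary metrics $m_\lambda$ converge to $m$ as $\lambda\to0$. For small $\lambda$ we get $\Theta_{m_\lambda}(t_1)>2\pi=\Theta_{m_\lambda}(t_c)$, which contradicts monotonicity.

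\subsection{A lower bound on the radius}

\begin{lem}\label{lem:radius}
Let $m_j$ be smooth metrics of curvature $\ge k>-1$ converging to a CBB($-1$) metric on $T$. If regular tubes $K_j$ realize $m_j$ and $\det H_j$ is bounded, then $\min u_j$ is bounded away from $0$.
\end{lem}
\begin{proof}
We omit the index $j$. The boundary is smooth and strictly convex. For $p\in\partial K$, let $(x_0,y_0)$ and $s\le r(p)$ be the centre and the height of the supporting cap at $p$. Caps with the same centre are nested, so the equivariant map $p\mapsto(x_0,y_0)$ is injective. The unit normal is
$$N=(\sinh s\cosh y_0,\ \sinh s\sinh y_0,\ \cosh s\cos x_0,\ \cosh s\sin x_0)\in\R^{3,1},$$
the first coordinate being timelike. So the third fundamental form is
$$-ds^2+\cosh^2s\,dx_0^2+\sinh^2s\,dy_0^2 .$$
Its area element is at most $\sinh s\cosh s\,dx_0\,dy_0$, and by the Gauss equation it is at least $(1+k)\,dA$. Therefore
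\begin{equation}\label{eq:dual}
(1+k)\int_T\frac{dA}{\sinh r\cosh r}\le\det H .
\end{equation}

Fix $l>0$ smaller than a tenth of the length of every noncontractible loop for all $m_j$, and let $0<\eta<l$. If $u(0,0)=\min u$ is small enough, then $u(0,y)\le\eta$ for $0\le y\le l$. For $\eta\le t\le l$, consider the boundary points over $(0,it)$ for integers $0\le i\le l/t$. They are $t$-separated in $\tT$. They remain so in $T$, by the bound on their distances in the proof of Lemma~\ref{lem:norm}. On the balls of radius $t/2$ about them we have $r\le2t$. By (F3), the area of $\{r\le2t\}$ is at least a fixed multiple of $t$. Hence the integral in \eqref{eq:dual} is at least a fixed multiple of $\log(l/\eta)$, which is impossible for small $\eta$.
\end{proof}

If $m$ is smooth with curvature $>-1$, Lemmas~\ref{lem:radius} and~\ref{lem:norm} show that $\Theta_m(t)\to\infty$ as $t\to t_c$. So $m$ is realized by a regular tube with coefficient $c$.

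Now let $m$ be arbitrary. By (F2) and a slight dilation, there are smooth metrics $m_j\to m$ of curvature $>-1$. Let $K_j$ be their tubes with coefficient $c$, and put $a_j=\min u_j$ and $b_j=\max u_j$. Since $\|\tau_j\|_{m_j}<1$, both $\tau_j$ and $\det H_j$ are bounded.

If a subsequence of the $a_j$ is bounded away from $0$, then Lemma~\ref{lem:norm} and Proposition~\ref{prp:compact} give a regular tube realizing $m$ with coefficient $c$. When $m$ is CBB($k$) with $-1<k<0$, we can choose the $m_j$ of curvature $\ge k$, and Lemma~\ref{lem:radius} puts us in this case. This proves Theorem~\ref{thm:regular}(1). In the next two subsections we assume that $a_j\to0$.

\subsection{Convergence of lattices}

The $b_j$ are bounded, because the diameters are. By Lemma~\ref{lem:regular}(3) and (F3), both $b_j$ and $\det H_j$ are bounded away from $0$.

\begin{lem}
A subsequence of the $H_j$ converges to an isomorphism $H$.
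\end{lem}
\begin{proof}
Assume $u_j(0,0)=a_j$. By Lemma~\ref{lem:regular}(2), there are $L_j\to\infty$ such that $u_j\to0$ uniformly on $R_j=[-1,1]\times[-L_j,L_j]$. So $R_j$ misses the $\Lambda_j$-orbit of a maximum point of $u_j$. By the flatness theorem \cite[VII.8]{Ba}, if a planar convex body misses a translate of a lattice, then some nonzero linear form with integer values on the lattice varies on the body by at most an absolute constant. Let $\xi_jx+\nu_jy$ be such a form, so that $|\xi_j|+L_j|\nu_j|$ is bounded.

The vector $\det H_j\cdot(-\nu_j,\xi_j)$ lies in $\Lambda_j$. Write it as $H_j(\gamma_j)$, with $\gamma_j\neq0$. Then $\theta_j(\gamma_j)\to0$ and $\tau_j(\gamma_j)$ is bounded. The segment from $0$ to this vector lies in $R_j$. Projecting onto $K_j$ as in Lemma~\ref{lem:norm} gives
$$\ell_{m_j}(\gamma_j)\le|\tau_j(\gamma_j)|+o(1).$$
So along a subsequence $\gamma_j=\gamma$ is constant, and $\tau_j(\gamma)$ stays away from $0$. For any class $\gamma'$, the number $\theta_j(\gamma')\tau_j(\gamma)-\theta_j(\gamma)\tau_j(\gamma')$ is a fixed multiple of $\det H_j$. Hence $\theta_j(\gamma')$ is bounded. Thus the $H_j$ are bounded, and their determinants stay away from $0$.
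\end{proof}

\subsection{Construction of the solution}

Along a subsequence, the closed sets $K_j\cap M$ converge in the Kuratowski sense in the locally compact space $M$. Let $K$ be the union of the limit and the axis. It is convex and invariant under the limit lattice, and it is not reduced to the axis since the $b_j$ stay away from $0$. So $K$ is a tube, and $H(c)=(2\pi,0)$. It remains to identify its boundary metric.

For $p\in M$, the nearest point of $K_j$ either lies on the axis or satisfies $|x-x(p)|<\pi$. It follows that $\dist(p,K_j)\to\dist(p,K)$. So for each $\lambda>0$ the regular tubes $(K_j)_\lambda$ converge to $K_\lambda$, and by Lemma~\ref{lem:conv} so do their boundary metrics. The projections from $\partial(K_j)_1/\Lambda_j$ to $(T,m_j)$ are $1$-Lipschitz and factor through the intermediate parallel surfaces. They subconverge to a map $\Pi\colon\Sigma\to(T,m)$, which induces $H^{-1}$ on homology and is $1$-Lipschitz for every $d_\lambda$.

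By \eqref{eq:parallel}, the area of $\partial(K_j)_\lambda/\Lambda_j$ equals
$$\cosh^2\lambda\,\area(m_j)+\cosh\lambda\sinh\lambda\,A_j+\sinh^2\lambda\,B_j$$
with $A_j,B_j\ge0$. Lemma~\ref{lem:regular}(3), applied for $\lambda=1$, shows that $A_j$ and $B_j$ are bounded. By (F3) we obtain
$$\area(\Sigma,d_\lambda)\le\area(m)+O(\lambda).$$
The metric quotient of $(\Sigma,d_0)$ is the Gromov--Hausdorff limit of the CBB($-1$) tori $(\Sigma,d_\lambda)$. The map $\Pi$ sends it onto $(T,m)$ and is $1$-Lipschitz, so it has dimension two. By (F3) it is a CBB($-1$) torus of the same area as $m$. By (F4), $\Pi$ induces an isometry. Theorem~\ref{thm:main} is proved.

\subsection{Exceptional coefficients}

Suppose that the tube with coefficient $c$ is degenerate. If $c=\frac{2\pi}{\beta}\mu$ with $\mu$ primitive, then $\beta=\theta(\mu)\ge\pi$ by Lemma~\ref{lem:degenerate}. This proves Theorem~\ref{thm:regular}(2).

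If $D$ is the diameter of $m$, then $r\le D$ on $K$. Also $\det H=2\pi/\|\tau_c\|_m$. Lemma~\ref{lem:regular}(3), applied to $K_\lambda$ with $\lambda\to0$, gives
$$\|\tau_c\|_m\le\frac{\pi\sinh 2D}{\area(m)} .$$
So $c$ lies in a bounded set. By Lemma~\ref{lem:norm} and Proposition~\ref{prp:comp}(b), all degenerate realizations of $m$ with a given core class have the same translation part $\tau$, and their coefficients lie on the line $\ker\tau$. This proves (3). The following example shows that $\pi$ is optimal.

\begin{exl}
Take the annulus $[-1,1]\times\R/\Z$ with the metric $dt^2+\cosh^2t\,dv^2$, and identify $(1,v)$ with $(-1,v)$. Let $m$ be the resulting metric and $\mu$ the class of the $t$-circle. Then $\|dv\|_m=1$. For $s>0$ define $\beta\in(0,\pi)$ by $\tan(\beta/2)=\tanh1/\sinh s$. Let $u$ be the $\beta$-periodic function of $x$ with
$$\tanh u\,\cos x=\tanh s\qquad\text{for }|x|\le\beta/2 .$$
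The set $\{r\le u\}$ is the complement of a union of caps, so it is a regular tube for the lattice generated by $(\beta,0)$ and $(0,1/\cosh s)$. Its cross-section is bounded by geodesic segments of length $2$, along which $\cosh r=\cosh s\cosh t$. So it realizes $m$, with $\tau=dv/\cosh s$ and $H(\mu)=(\beta,0)$. By Theorem~\ref{thm:ball} these are, up to the sign of $H$, all the regular tubes realizing $m$ with $\tau(\mu)=0$. Thus exactly the cone angles $\beta<\pi$ occur. For $\beta\ge\pi$, the tube of Theorem~\ref{thm:main} is the union of the strips $\{x\in\beta\Z,\ r\le1\}$.
\end{exl}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

Let $\tS$ be the space of pairs formed by a point of $\tT$ and an outer unit normal at its image. Locally it is a parallel surface of a convex body, and the projection to $\tT$ has contractible fibres. So $\Sigma=\tS/\pi_1(T)$ is a torus. The normal rays define a local homeomorphism from $\tS\times(0,\infty]$ to $\H^3\cup\partial\H^3$. At $\lambda=\infty$ it is the developing map of a complex projective structure on $\Sigma$. On a torus, such a map is a M\"obius transform of $\zeta\mapsto\zeta$ or of $\zeta\mapsto e^{\zeta}$ in a suitable uniformizing coordinate \cite[\S9]{Gu}. So it omits a set $F$ of one or two points, each fixed by the holonomy. In the first case the holonomy is parabolic.

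Give $\tS\times(0,\infty)$ the pulled back hyperbolic metric. The function $\lambda$ is convex, and the sets $\{\lambda\ge\delta\}$ are complete. A geodesic starting with $d\lambda>0$ is therefore defined for all positive times, and $\lambda$ grows at least linearly along it. By \eqref{eq:parallel}, its projection to $\tS$ has $g_1$-speed $O(e^{-\lambda})$, so the projection converges. Its ideal endpoint is thus in the image of the developing map, and is not in $F$. Hence no outer half-space tangent to a parallel surface has a point of $F$ in its open ideal disc.

Suppose that $F$ has two points, and take the geodesic joining them as the axis. Applying the last statement at $\lambda/2$, we see that the axis lies strictly on the inner side of every tangent plane of the parallel surface at distance $\lambda$. So this surface lifts to $M$, equivariantly for a group of translations, with $dr(N)>0$. If $F$ is a single point, the same holds in the model of $\H^3$ used for cusps.

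The projection of this surface to the $(x,y)$-plane is the developing map of a translation structure on a torus, hence a homeomorphism. The surface is thus a locally convex periodic graph, and it bounds a regular tube or a cusp $K^\lambda$. Since $K^{\lambda+\delta}$ is the $\delta$-neighbourhood of $K^\lambda$, the set $K=\bigcap_{\lambda>0}K^\lambda$ is a tube or a cusp with $K_\lambda=K^\lambda$. Letting $\lambda\to0$ identifies its boundary with the given immersion. \qed

\end{document}
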